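# Exact asymptotics for optimal approximation in the full Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ and $G$ be matrices of noncommutative rational functions with square-summable coefficients, and let $c_n$ be the least value of $\|PF-G\|^2$ over matrices $P$ of free polynomials of degree at most $n$. With no assumption on the shape or the zeros of $F$, we show that $c_n$ either converges exponentially fast or satisfies $c_n=c_\infty+\kappa n^{-p}+O(n^{-p-\varepsilon})$, with $\kappa>0$ and $p$ rational. We find the sharp lower bound for $p$ in terms of the size of a realization of $F$. When $G=I$ and $c_\infty=0$, the exponents that occur are exactly the rational numbers in $(0,1]$, and each occurs for a scalar polynomial in two variables.

## 1. Introduction

We study least-squares approximation by polynomials in freely noncommuting variables $x_1,\dots,x_d$. The **full Fock space** $\mathcal F_d$ consists of the series $f=\sum_w f_wx^w$, indexed by words, for which $\|f\|^2=\sum_w|f_w|^2$ is finite. For a matrix over $\mathcal F_d$ we add the squared norms of the entries. The backward shift $L_j^*$ sends $x_jx^w$ to $x^w$ and annihilates all other monomials.

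Call a matrix $F$ over $\mathcal F_d$ **rational** if
$$V_F=\operatorname{span}\{L_{i_1}^*\cdots L_{i_s}^*f:\ s\ge1,\ f\text{ a row of }F\}$$
has finite dimension $N(F)$. Equivalently, its entries are noncommutative rational functions regular at $0$ [BR]. The number $N(F)$ is the size of a minimal realization, and for $d=1$ it is the McMillan degree.

The **row ball** consists of the $d$-tuples $X$ of square matrices, of any size, with $\|X\|_{row}=\|\sum X_jX_j^*\|^{1/2}<1$. A rational $F$ can be evaluated on the closed row ball by $F(X)=\sum F_w\otimes X^w$. We call $X$ a **zero** of $F$ if $F(X)$ has nontrivial kernel.

For rational matrices $F$ and $G$ of sizes $k\times m$ and $l\times m$, put
$$c_n=\min_{\deg P\le n}\|PF-G\|^2,\qquad c_\infty=\lim_{n\to\infty}c_n,$$
where $P$ runs over $l\times k$ polynomial matrices. A minimizer $P_n$ is an *optimal polynomial approximant*. The product $P_nF$ is unique.

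Arora, Augat, Jury and Sargent [AAJS] considered a square polynomial matrix $F$ and $G=I$. They proved that $c_n\to0$ exactly when $F$ has no zero in the row ball, and that then $c_n\lesssim n^{-1/3^{\ell-1}}$ if $F$ is a product of $\ell$ atoms. (An *atom* is a non-invertible square polynomial matrix that is neither a zero divisor nor a product of two non-invertible ones.) Their theorem leads to two questions.

**Question 1:** *For which $F$ and $G$ does $c_n$ obey an asymptotic formula?*

**Question 2:** *Which rates of decay occur?*

The first question needs no hypothesis beyond rationality.

**Theorem 1.1.** *Let $F$ and $G$ be rational matrices over $\mathcal F_d$ with the same number of columns.*

1. *Either $c_n-c_\infty=O(\theta^n)$ for some $\theta<1$, or there are a rational number $p>0$ and constants $\kappa,\varepsilon>0$ such that*
$$c_n=c_\infty+\kappa\,n^{-p}+O(n^{-p-\varepsilon}).\tag{1.1}$$
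2. *If the coefficients of $F$ and $G$ are algebraic numbers, then so are $c_\infty$ and $\kappa$.*
3. *The exponent in (1.1) satisfies $p\ge 2^{1-N(F)}$.*

For $G=I$ we can say more, and answer the second question.

**Theorem 1.2.** *Let $F$ be a rational matrix over $\mathcal F_d$, not necessarily square, and let $G=I$.*

1. *We have $c_n\to0$ if and only if $F$ has no zero in the row ball. The decay is exponential if and only if $F$ has no zero in the closed row ball.*
2. *Suppose $F$ has a zero in the closed row ball but none in the open ball. Then (1.1) holds with $c_\infty=0$ and $p\le1$. Moreover, $n^p\big(I-P_n(X)F(X)\big)$ converges for every $X$ in the row ball, and the limit at $X=0$ has trace $\kappa$.*
3. *If in addition $F$ is a square polynomial matrix, and $\ell$ of its atomic factors have a zero in the closed row ball, then $p\ge2^{1-\ell}$.*
4. *For $F=(1-x_1)\cdots(1-x_\ell)$ we have $N(F)=\ell$ and $c_n\sim n^{-1/2^{\ell-1}}$. Thus both lower bounds for $p$ are sharp.*
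5. *Every rational number in $(0,1]$ is the exponent $p$ of a scalar polynomial in two variables with no zero in the row ball.*

These theorems answer the questions at the end of [AAJS]. Rational functions and non-square matrices are both covered, and no exponent works for all polynomials. For $(1-x)(1-y)$, the upper bound $O(n^{-1/2})$ reported there is attained, with $\sqrt n\,c_n\to1$.

In one variable, the order $1/n$ for a polynomial with zeros on the circle and none inside is given by Bénéteau, Condori, Liaw, Seco and Sola [BCLSS]. In the free setting, the criterion for $c_n\to0$ is due to Jury, Martin and Shamovich [JMS] for scalar rational functions. Sampat and Tornes [ST] prove the corresponding cyclicity theorem for square rational matrices on general operator balls, and they refer to Arora's thesis for a proof of the criterion of [JMS] by optimal approximants. The theorems of [JMS] and [ST] are qualitative. The closest quantitative result that we know is the bound of [AAJS].

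Our proof starts from a Riccati recursion of the kind used in control theory for systems with multiplicative noise; see [W] for the continuous-time version. We compare it with a discounted equation whose solution is semialgebraic. This idea comes from the work of Bewley and Kohlberg on stochastic games [BK]; see also [BGV]. The discounted equation supplies the exponent. To obtain the constant, we solve a second semialgebraic equation, which produces an approximate orbit with summable relative errors.

The lower bound for $p$ adapts the facial reduction argument behind Sturm's error bounds for linear matrix inequalities [St]. The exponents $2^{1-\ell}$ are also familiar from decomposable critical branching processes [FN].

### 1.1. Reader's Guide

Section 2 collects background and sets up the recursion. Theorem 1.1 is proved in Section 3, where the central step is Lemma 3.2. Section 4 proves Theorem 1.2 and ends with some remarks and questions.

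## 2. Preliminaries

A **form** is a positive semidefinite Hermitian form, unless we call it sesquilinear. We write $E(g)=E(g,g)$ and $\ker E=\{g:E(g)=0\}$. Implied constants never depend on the parameters $n,t,\tau$.

### 2.1. The outer spectral radius

For a tuple $A=(A_1,\dots,A_d)$ on a finite-dimensional Hilbert space, let
$$\rho(A)=\lim_{n\to\infty}\Big(\sum_{|w|=n}\|A^w\|^2\Big)^{1/2n}.$$
This number is unchanged by similarities, adjoints and transposes. We use the following standard facts; see [SSS], and [EH] for the second half of (S2).

- **(S1)** The following are equivalent: $\rho(A)<1$; $\sum_{|w|=n}\|A^w\|^2\to0$; $A$ is similar to a point of the row ball. In this case $\Lambda(g)=\sum_w\|A^wg\|^2$ satisfies $\sum_j\Lambda(A_jg)\le\theta\Lambda(g)$ for some $\theta<1$.
- **(S2)** If $\sum A_j\sigma A_j^*\le\mu\sigma$ for some positive definite $\sigma$, then $\rho(A)^2\le\mu$. If $A$ is irreducible and $\rho(A)=1$, then $\sum A_j\sigma A_j^*=\sigma$ for some positive definite $\sigma$.
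- **(S3)** For a block triangular tuple, $\rho$ is the maximum of its values on the diagonal blocks.
- **(S4)** If $\rho(A)\rho(A')<1$, then $E\mapsto E-\sum_jE(A_j\,\cdot\,,A'_j\,\cdot\,)$ is invertible on sesquilinear forms. (The Neumann series converges by Cauchy–Schwarz.)

### 2.2. Rational elements and weighted norms

Let $\mathcal H=\mathcal F_d^{1\times m}$, with constant unit rows $e_1,\dots,e_m$. Write $f^{(s)}$ for the homogeneous part of $f$ of degree $s$, and $L_w^*$ for the adjoint of left multiplication by $x^w$. If $q$ is a homogeneous polynomial matrix of degree $s$, then
$$\|qf\|\le\|q\|\|f\|,\qquad \|fq\|\le\|f\|\|q\|,\qquad \|q(X)\|\le\|q\|\,\|X\|_{row}^s.\tag{2.1}$$

Let $V\subset\mathcal H$ be finite-dimensional and invariant under the $L_j^*$. For $g\in V$,
$$\sum_{|w|=n}\|L_w^*g\|^2=\sum_{s\ge n}\|g^{(s)}\|^2\to0.$$
Hence $\rho(L^*|_V)<1$. In particular, rational matrices have entries in the algebra $\mathcal A$ of series whose homogeneous parts decay geometrically in norm.

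For $t\ge0$ put $\|f\|_t^2=\sum_s(1+t)^s\|f^{(s)}\|^2$. By (2.1), a matrix over $\mathcal A$ converges on a row ball of radius greater than $1$. It is also a bounded left and right multiplier for $\|\cdot\|_t$, uniformly for small $t$. For a matrix $F$ and a row $g$ over $\mathcal A$, define
$$\delta_t(F;g)=\inf_q\|g-qF\|_t^2 .$$
For small $t$, the infimum is the same over polynomial rows as over rows with $\|q\|_t<\infty$. The multiplier bounds give
$$\delta_t(F;g)\lesssim\sum_i\delta_t(F;e_i),\qquad \delta_t(UFU';gU')\asymp\delta_t(F;g)\tag{2.2}$$
as $t\to0$, whenever $U$ and $U'$ are invertible over $\mathcal A$.

### 2.3. Semialgebraic functions

We need three facts from real algebraic geometry [BCR, vdD].

- A set defined by a first-order formula from semialgebraic data is semialgebraic.
- A semialgebraic family of nonempty sets has a semialgebraic selection.
- A bounded semialgebraic function on $(0,t_0)$ is given near $0$ by a convergent power series in $t^{1/q}$, for some positive integer $q$.

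The first two operations preserve the property of being defined over the real algebraic numbers. A single point so defined has algebraic coordinates.

### 2.4. The Riccati recursion

Fix a finite-dimensional $L^*$-invariant space $V\subset\mathcal H$ containing $V_F$ and the rows of $G$. Let $[F]$ be the closure of $\{qF:q\text{ a polynomial row}\}$. Define forms on $V$ by
$$Q_n(g)=\min_{\deg q<n}\|g-qF\|^2,\qquad Q_\infty(g)=\operatorname{dist}(g,[F])^2,\qquad E_n=Q_n-Q_\infty .$$
Thus $Q_0(g)=\|g\|^2$, and
$$c_n-c_\infty=\sum_{g\text{ a row of }G}E_{n+1}(g).\tag{2.3}$$

Let $\mathcal U=V\oplus\mathbb C^{1\times k}$. For $\xi=(g,u)\in\mathcal U$ put $\pi\xi=g$ and $S_j\xi=L_j^*(g-uF)\in V$. If $q=u+\sum x_jq_j$, then
$$\|g-qF\|^2=|(g-uF)(0)|^2+\sum_j\|S_j\xi-q_jF\|^2 .$$
The $q_j$ can be chosen independently, so
$$Q_{n+1}(g)=\min_u\Big\{|(g-uF)(0)|^2+\sum_jQ_n(S_j\xi)\Big\}.\tag{2.4}$$
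Taking the infimum over $n$ shows that $Q_\infty$ is fixed by this recursion. A nonnegative quadratic function on an affine space attains its infimum. Therefore
$$H(\xi)=|(g-uF)(0)|^2+\sum_jQ_\infty(S_j\xi)-Q_\infty(g)$$
is a form on $\mathcal U$, and $\pi(\ker H)=V$. Now $E_{n+1}=R(E_n)$, where
$$R(E)(g)=\min_{\pi\xi=g}\Big\{H(\xi)+\sum_jE(S_j\xi)\Big\}.$$

The map $R$ sends forms to forms and is semialgebraic. As an infimum of increasing affine functions, it is order preserving, concave, and continuous along decreasing sequences. Since $H\ge0$,
$$R(\lambda E)\le\lambda R(E)\quad(\lambda\ge1),\qquad R(\lambda E)\ge\lambda R(E)\quad(0\le\lambda\le1).\tag{2.5}$$

Let $\Lambda$ and $\theta$ be given by (S1) for $L^*|_V$, and put $W=E_0+\Lambda$. This form is positive definite.

**Lemma 2.1.** *We have $R^n(W)\to0$. For all small $t>0$ there is a largest form $\Omega_t$ such that $\Omega_t\le W$ and $\Omega_t\le(1+t)R(\Omega_t)$. It satisfies*
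$$\Omega_t=(1+t)R(\Omega_t),\qquad \Omega_t\le(1+t)^nR^n(W)\quad(n\ge0).\tag{2.6}$$
*The function $t\mapsto\Omega_t$ is semialgebraic and nondecreasing, and it tends to $0$ with $t$. If $Q_\infty=0$, then $\Omega_t(g)=(1+t)\,\delta_t(F;g)$.*

*Proof.* Write $r=g-qF$, and note that $L_w^*r\in V$ when $|w|>\deg q$. Repeating $n$ times the splitting that gave (2.4), we get
$$Q_\infty(g)+R^n(W)(g)=\min_{\deg q<n}\Big\{\|r\|^2+\sum_{|w|=n}\Lambda(L_w^*r)\Big\}.$$
For fixed $q$ the last sum is $O(\theta^n)$, so $R^n(W)\to0$. The choice $n=1$, $q=0$ gives $R(W)\le W-(1-\theta)\Lambda$. Hence $(1+t)R(W)\le W$ for small $t$.

The iterates of $W$ under $(1+t)R$ therefore decrease to a fixed point $\Omega_t$. It dominates every form $E\le W$ with $E\le(1+t)R(E)$. This description shows that $\Omega_t$ is semialgebraic and nondecreasing in $t$. The inequality in (2.6) follows from (2.5) by induction, and it gives $\Omega_t\to0$.

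Suppose $Q_\infty=0$. The same splitting shows that $(1+t)\delta_t(F;\cdot)$ is fixed by $(1+t)R$. For small $t$ it lies below $W$, because $W\ge2Q_0$. So it lies below $\Omega_t$. Conversely, for $n>\deg q$, iterating the fixed point equation gives
$$\Omega_t(g)\le\sum_{s<n}(1+t)^{s+1}\|r^{(s)}\|^2+(1+t)^n\sum_{|w|=n}\Omega_t(L_w^*r).$$
If $(1+t)\theta<1$, the right side tends to $(1+t)\|r\|_t^2$. ∎

### 2.5. Feedbacks

A **feedback** on a subspace $K\subset V$ is a linear map $\Gamma:K\to\ker H$ such that $\pi\Gamma=\mathrm{id}$ and each $A_j=S_j\Gamma$ maps $K$ into $K$. If $K$ has a feedback, then
$$R(E)(g)\le\sum_jE(A_jg)\qquad(g\in K).\tag{2.7}$$
In particular, $R$ preserves the class of forms vanishing on $K$. We call $K$ **stable** if it has a feedback with $\rho(A)<1$.

**Lemma 2.2.** *Let $\Gamma$ be a feedback on $K\subsetneq V$, and let $\lambda>0$. At least one of the following holds.*

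*(a) There is a form $E\le W$ with $\ker E=K$ and $E\le\lambda R(E)$.*

*(b) The feedback $\Gamma$ extends to a feedback on some $K'\supsetneq K$, and the tuple $B$ induced on $K'/K$ satisfies $\lambda\sum B_j\sigma B_j^*\le\sigma$ for some positive definite $\sigma$.*

*Proof.* Let $\mathcal N$ be the space of $\xi\in\ker H$ for which $\pi\xi$ and all $S_j\xi$ lie in $K$. Regard $H$ as a form on $\mathcal U/\mathcal N$, with kernel $\mathcal K=\ker H/\mathcal N$, and regard $\pi,S_j$ as maps $\mathcal U/\mathcal N\to V/K$. Fix inner products on these spaces. For Hermitian $E$ on $V/K$ put
$$\mathcal L(E)=\lambda\sum_jS_j^*ES_j-\pi^*E\pi .$$
Suppose that $\mathcal L(E)$ is positive definite on $\mathcal K$ for some positive definite $E$. Taking a Schur complement shows that $\lambda H+\epsilon\mathcal L(E)\ge0$ for small $\epsilon>0$. Then $\epsilon E$ satisfies (a) when $\epsilon$ is small.

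Otherwise, the linear space of pairs $(E,\mathcal L(E)|_{\mathcal K})$ misses the open cone of positive definite pairs. By separation, there are positive semidefinite operators $\Sigma'$ on $V/K$ and $\Sigma$ on $\mathcal K$, not both zero, with
$$\Sigma'+\lambda\sum_jS_j\Sigma S_j^*=\pi\Sigma\pi^*=:\sigma .$$
If $\sigma=0$, then $\Sigma'=0$, and $\pi$ and all the $S_j$ vanish on the range of $\Sigma$. By the definition of $\mathcal N$ this forces $\Sigma=0$. Hence $\sigma\ne0$.

Let $K'/K$ be the range of $\sigma$, and define $\Gamma'=\Sigma\pi^*\sigma^{-1}$ on it. Then $\pi\Gamma'=\mathrm{id}$ and $\Gamma'\sigma\Gamma'^*\le\Sigma$. So $B_j=S_j\Gamma'$ satisfies $\lambda\sum B_j\sigma B_j^*\le\sigma$. In particular, $B_j$ maps into $K'/K$.

Finally, choose a basis of a complement of $K$ in $K'$. For each basis vector $g$, take $\xi\in\ker H$ representing $\Gamma'(g+K)$, and set $\Gamma g=\xi-\Gamma(\pi\xi-g)$. Since $\Gamma K\subset\mathcal N$, this extension induces $B$. ∎

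**Lemma 2.3.** *There is a stable subspace $K\supset\ker E_0$ such that $\ker\Omega_t=K$ for all small $t>0$. On $K$, the forms $E_n$ decay exponentially.*

*Proof.* The space $\ker E_0=V\cap[F]^\perp$ is $L^*$-invariant. Also $H(g,0)=E_0(g)-\sum E_0(L_j^*g)$. So $g\mapsto(g,0)$ is a feedback on $\ker E_0$, and this space is stable. Let $K$ be a maximal stable subspace containing it.

By (2.7), $R^n(W)$ decays exponentially on $K$, and hence so does $E_n$. By (2.6), $\Omega_t$ vanishes on $K$ for small $t$.

If $K\ne V$, apply Lemma 2.2 with $\lambda=1+t$. Case (b) would give a larger stable subspace, by (S2) and (S3). Thus (a) holds, and $\Omega_t$ dominates a form with kernel $K$. ∎

## 3. Proof of Theorem 1.1

Let $K$ be as in Lemma 2.3. If $K=V$, the convergence is exponential, so assume $K\ne V$. We identify forms vanishing on $K$ with forms on $V/K$. We first construct an approximate orbit of $R$ on this quotient, and then trap $E_n$ between two of its time shifts.

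### 3.1. An approximate orbit

**Lemma 3.1.** *There are a basis of $V/K$ and positive rational numbers $a_i$ such that, with $D(t)=\operatorname{diag}(t^{a_i/2})$, the limit*
$$Y^\circ=\lim_{t\to0}D(t)^{-1}\Omega_tD(t)^{-1}$$
*exists and is positive definite.*

*Proof.* For nonzero $g\in V/K$, the function $\Omega_t(g)$ is positive, semialgebraic, and tends to $0$. So it vanishes to a positive rational order at $t=0$. The sets $\{g:\Omega_t(g)=O(t^a)\}$ form a chain of subspaces. Choose a basis containing a basis of each of them, and let the $a_i$ be the orders of its elements. A nonzero combination of basis vectors of the same order $a$ then has order exactly $a$.

By Cauchy–Schwarz, the entries of $D(t)^{-1}\Omega_tD(t)^{-1}$ are bounded. They are semialgebraic, so the limit $Y^\circ$ exists. From $\Omega_{st}\le\Omega_t$ we obtain
$$D(s)Y^\circ D(s)\le Y^\circ\qquad(0<s\le1).$$
Hence $\ker Y^\circ$ is invariant under $D(1/2)$. If it were nonzero, it would contain an eigenvector $g$ of $D(1/2)$. This is a nonzero combination of basis vectors of a single order $a$, and it would satisfy $\Omega_t(g)=o(t^a)$, a contradiction. ∎

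Put $\Delta_\tau=D(1/\tau)$.

**Lemma 3.2.** *There are $\gamma\in(0,1]$, a positive definite matrix $Y_\infty$, and Hermitian matrices $Y(n)=Y_\infty+O(n^{-\gamma})$ such that, for large $n$, the forms $Z_n=\Delta_nY(n)\Delta_n$ satisfy*
$$(1-Cn^{-1-\gamma})Z_{n+1}\le R(Z_n)\le(1+Cn^{-1-\gamma})Z_{n+1}.\tag{3.1}$$

*Proof.* For large real $\tau$ consider the order-preserving map
$$T_\tau(Y)=\Delta_{\tau+1}^{-1}\,R(\Delta_\tau Y\Delta_\tau)\,\Delta_{\tau+1}^{-1}.$$
We will find a fixed point between two barriers. Let $\partial Y$ be the derivative of $D(s)YD(s)$ at $s=1$. The operator $\partial$ commutes with each map $Y\mapsto D(s)YD(s)$. We have $\Delta_{\tau+1}^{-1}\Delta_\tau=D(1+1/\tau)$. For fixed $b>0$ and bounded $Y$,
$$\frac{D(1+1/\tau)\,Y\,D(1+1/\tau)}{1+b/\tau}=Y+\frac{\partial Y-bY}{\tau}+O(\tau^{-2}).\tag{3.2}$$

*Upper barrier.* Choose $b_+$ so large that $\partial Y^\circ-b_+Y^\circ$ is negative definite. Put
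$$Y_\tau^+=\Delta_\tau^{-1}\Omega_{b_+/\tau}\Delta_\tau^{-1},$$
which tends to $D(b_+)Y^\circ D(b_+)$. By (2.6), $T_\tau(Y_\tau^+)$ is the left side of (3.2) with $Y=Y_\tau^+$ and $b=b_+$. Hence $T_\tau(Y_\tau^+)\le Y_\tau^+$ for large $\tau$.

*Lower barrier.* Choose $\eta\in(0,1)$ with $D(\eta)Y^\circ D(\eta)\le\frac12Y^\circ$. Form the averages
$$\widetilde\Omega_t=\frac1{\log(1/\eta)}\int_\eta^1\Omega_{st}\,\frac{ds}s,\qquad \widetilde Y=\frac1{\log(1/\eta)}\int_\eta^1D(s)Y^\circ D(s)\,\frac{ds}s .$$
Concavity of $R$ and (2.6) give $R(\widetilde\Omega_t)\ge\widetilde\Omega_t/(1+t)$. The purpose of averaging is that
$$\partial\widetilde Y=\frac{Y^\circ-D(\eta)Y^\circ D(\eta)}{\log(1/\eta)}$$
is positive definite. Choose $0<b_-\le b_+$ so small that $\partial\widetilde Y-b_-\widetilde Y$ is positive definite. Put
$$Y_\tau^-=\Delta_\tau^{-1}\widetilde\Omega_{b_-/\tau}\Delta_\tau^{-1},$$
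which tends to the positive definite matrix $D(b_-)\widetilde YD(b_-)$. By (3.2), $T_\tau(Y_\tau^-)\ge Y_\tau^-$ for large $\tau$. Also $Y_\tau^-\le Y_\tau^+$, because $\Omega_t$ is nondecreasing.

*Selection.* The iterates of $Y_\tau^+$ under $T_\tau$ decrease to a fixed point above $Y_\tau^-$. So, for some integer $C_0$, the semialgebraic set
$$\{(\tau,Y):\ C_0^{-1}I\le Y\le C_0I,\ \ T_\tau(Y)=Y\}$$
has a nonempty fibre over every large $\tau$. Choose a semialgebraic selection $Y(\tau)$. It is bounded, so it is a convergent power series in $\tau^{-\gamma}$ for some $\gamma\in(0,1]$. Its constant term $Y_\infty$ is positive definite, and $Y(n+1)-Y(n)=O(n^{-1-\gamma})$. Since $R(Z_n)=\Delta_{n+1}Y(n)\Delta_{n+1}$, this proves (3.1). ∎

The forms $E_n$ need not vanish on $K$, so we must enlarge $Z_n$ slightly for the upper estimate. Let $a=\max a_i$ and $\beta=2a+2$.

**Lemma 3.3.** *There is a positive definite form $\Theta$ on $V$ such that $\widehat Z_n=Z_n+n^{-\beta}\Theta$ satisfies*
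$$R(\widehat Z_n)\le(1+Cn^{-1-\gamma})\widehat Z_{n+1}$$
*for large $n$.*

*Proof.* Write $V=K\oplus K^\perp$, and accordingly $g=g_0+g'$. Let $\Gamma$ be a feedback on $K$ with $\rho(A)<1$. By (S1), there are a positive definite form $\Theta_0$ on $K$ and $\theta_0<1$ with $\sum\Theta_0(A_jg_0)\le\theta_0\Theta_0(g_0)$. Set $\Theta(g)=\Theta_0(g_0)+\|g'\|^2$. Note that $Z_n(g)\gtrsim n^{-a}\|g'\|^2$.

Consider the fixed form
$$\xi\mapsto\|\pi\xi\|^2+H(\xi)+\sum_j\|(S_j\xi)'\|^2$$
on $\mathcal U$. Adding an element of its kernel to a minimizer for $R(Z_n)(g')$ gives another minimizer. So we can choose a minimizer $\xi_1$ orthogonal to this kernel. Since $R(Z_n)(g')\lesssim\|g'\|^2$, the displayed form is $O(n^a\|g'\|^2)$ at $\xi_1$. Hence
$$\|\xi_1\|^2\lesssim n^a\|g'\|^2\lesssim n^{2a}Z_{n+1}(g).$$

Now take $\xi=\Gamma g_0+\xi_1$. Then $\pi\xi=g$ and
$$H(\xi)+\sum_jZ_n(S_j\xi)=R(Z_n)(g')=R(Z_n)(g).$$
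For fixed $\theta_1\in(\theta_0,1)$ we also have $\sum\Theta(S_j\xi)\le\theta_1\Theta_0(g_0)+C\|\xi_1\|^2$. Therefore
$$R(\widehat Z_n)\le R(Z_n)+Cn^{-2}Z_{n+1}+\theta_1n^{-\beta}\Theta .$$
Apply (3.1), and note that $\theta_1n^{-\beta}\le(n+1)^{-\beta}$ for large $n$. ∎

### 3.2. The asymptotic formula

**Lemma 3.4.** *For each $g\in V\setminus K$ there are a rational number $p(g)>0$ and constants $\kappa(g),\varepsilon>0$ such that*
$$E_n(g)=\kappa(g)\,n^{-p(g)}\big(1+O(n^{-\varepsilon})\big),\qquad \Omega_t(g)\asymp t^{p(g)} .$$

*Proof.* The relative errors in Lemmas 3.2 and 3.3 are summable. By (2.5) and induction, for all $j\ge j_0$ and $i\ge0$,
$$R^i(Z_j)\ge(1-Cj^{-\gamma})Z_{j+i},\qquad R^i(\widehat Z_j)\le(1+Cj^{-\gamma})\widehat Z_{j+i},\tag{3.3}$$
with $C$ independent of $i$ and $j$.

The form $\widehat Z_{j_0}$ is positive definite, so a multiple of it dominates $E_0$. By (2.5) and (3.3), $\|E_n\|\lesssim n^{-\min a_i}$. Hence there is an integer $\nu\ge1$ such that, for large $j$,
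$$E_{j^\nu}\le j^{-\beta}\Theta\le\widehat Z_j.$$
Also $Z_j\le E_0$ for large $j$, since $Z_j$ tends to $0$ and vanishes on $K\supset\ker E_0$.

Given a large $n$, put $j=\lfloor n^{1/(2\nu)}\rfloor$. Apply $R^{n-j^\nu}$ to the first comparison and $R^n$ to the second. By (3.3),
$$(1-Cj^{-\gamma})Z_{n+j}\le E_n\le(1+Cj^{-\gamma})\widehat Z_{n-j^\nu+j}.$$
Both outer indices have the form $n'=n+O(\sqrt n)$. For such indices,
$$Z_{n'}=\Delta_n\big(Y_\infty+O(n^{-\gamma}+n^{-1/2})\big)\Delta_n .$$
Let $z$ be the coordinate vector of $g+K$. Since $Y_\infty$ is positive definite, we obtain, for some $\varepsilon>0$,
$$E_n(g)=\langle Y_\infty\Delta_nz,\Delta_nz\rangle\big(1+O(n^{-\varepsilon})\big)+O(n^{-\beta}).$$

Put $p(g)=\min\{a_i:z_i\ne0\}$, which is less than $\beta$. Let $z^\circ$ be the part of $z$ in the coordinates with $a_i=p(g)$. After decreasing $\varepsilon$, the first assertion follows with $\kappa(g)=\langle Y_\infty z^\circ,z^\circ\rangle>0$. The second follows from Lemma 3.1. ∎

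*Proof of Theorem 1.1(1) and (2).* Part (1) follows from (2.3) and Lemmas 2.3 and 3.4. The exponent $p$ is the least $p(g)$ over the rows $g\notin K$ of $G$, and $\kappa$ is the sum of $\kappa(g)$ over the rows attaining it.

For (2), take $V$ minimal, with a basis chosen among the rows of $G$ and the backward shifts of the rows of $F$ and $G$. The maps $S_j$, $L_j^*$ and $g\mapsto g(0)$ then have algebraic matrices. So do $Q_0$ and $\Lambda$, since by (S4) they are the unique solutions of the linear equations
$$Q_0(g)=|g(0)|^2+\sum_jQ_0(L_j^*g),\qquad \Lambda(g)=Q_0(g)+\sum_j\Lambda(L_j^*g).$$
The form $Q_\infty$ is the largest fixed point of (2.4) below $Q_0$, so it is algebraic too.

It follows that $R$, $\Omega_t$, $K$ and the chain of subspaces in Lemma 3.1 are defined over the real algebraic numbers. We may choose the basis and the selection $Y(\tau)$ over the same field. Then $Y_\infty$ is algebraic, and hence so is $\kappa$. ∎

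### 3.3. The bound on the exponent

The equation $\Omega_t=(1+t)R(\Omega_t)$ shows that
$$M_t(\xi)=H(\xi)+\sum_j\Omega_t(S_j\xi)-\frac{\Omega_t(\pi\xi)}{1+t}\tag{3.4}$$
is a form on $\mathcal U$. It is bounded as $t\to0$, and it vanishes at each minimizer for $R(\Omega_t)$. For a subspace $V'\subset V$, let $m_t(V')$ be the norm of $\Omega_t$ as a sesquilinear form on $V'\times V$.

**Lemma 3.5.** *Let $\Gamma$ be a feedback on $V''$, and let $V'\subset V''$ be invariant under the $A_j$. Suppose the tuple $B$ induced on $V''/V'$ satisfies $\sum B_j\sigma B_j^*\le\sigma$ with $\sigma$ positive definite. Then*
$$m_t(V'')\lesssim t+m_t(V')^{1/2}.$$

*Proof.* Identify $V''/V'$ with $V''\ominus V'$, and put $\mu=m_t(V')+t\,m_t(V'')$. Write $\sigma=\sum g_\alpha g_\alpha^*$ for a basis $(g_\alpha)$ of $V''\ominus V'$. Since $H(\Gamma g_\alpha)=0$ and $A_jg_\alpha-B_jg_\alpha\in V'$,
$$\sum_\alpha M_t(\Gamma g_\alpha)=\sum_{\alpha,j}\Omega_t(B_jg_\alpha)-\sum_\alpha\Omega_t(g_\alpha)+O(\mu)\le C\mu .$$
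Hence $M_t(\Gamma g)\lesssim\mu$ for unit vectors $g\in V''\ominus V'$.

Let $h\in V$ be a unit vector. Cauchy–Schwarz gives $|M_t(\Gamma g,(h,0))|\lesssim\mu^{1/2}$. The term involving $H$ vanishes here, so
$$\Omega_t(g,h)-\sum_j\Omega_t(B_jg,L_j^*h)=O(\mu^{1/2}).$$
Since $\rho(B)\le1$ and $\rho(L^*|_V)<1$, (S4) gives $m_t(V'')\lesssim\mu^{1/2}$. Thus $m_t(V'')^2\lesssim m_t(V')+t\,m_t(V'')$, which proves the lemma. ∎

*Proof of Theorem 1.1(3).* The construction of Section 2.4 applies with $V_F$ in place of $V$, and it gives the restrictions of $H$ and $S_j$. Apply Lemma 2.2 repeatedly in $V_F$, with $\lambda=1$, starting from the zero subspace. Case (a) cannot occur, because it would give $0\ne E\le R^n(W)\to0$.

We obtain a feedback $\Gamma$ on $V_F$ and a chain $0=V_0\subsetneq\dots\subsetneq V_s=V_F$, with $s\le N(F)$, to each step of which Lemma 3.5 applies. Starting from $m_t(V_0)=0$, we get
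$$m_t(V_i)\lesssim t^{2^{1-i}}\qquad(1\le i\le s).$$

Extend $\Gamma$ to a feedback on $V$, using $\pi(\ker H)=V$. On $V/V_F$, which we identify with $V\ominus V_F$, it induces the same tuple $B$ as $L^*$. So $\rho(B)<1$. For $g\in V\ominus V_F$, (2.6) and (2.7) give
$$\Omega_t(g)\le(1+t)\sum_j\Omega_t(B_jg)+C\,m_t(V_F)\|g\|^2 .$$
Iterating this for small $t$ yields $\|\Omega_t\|\lesssim m_t(V_F)$. Hence $\|\Omega_t\|\lesssim t^{2^{1-N(F)}}$, and Lemma 3.4 completes the proof. ∎

By (S2) and (S3), the feedback on $V$ just constructed has $\rho(A)\le1$. We use this again below.

## 4. Proof of Theorem 1.2

Now $G=I$. Unless stated otherwise, $V=\mathbb C^{1\times m}+V_F$. If $c_\infty=0$, then $[F]$ contains the constants and is invariant under left multiplication by the $x_j$. In that case $[F]=\mathcal H$ and $Q_\infty=0$. When the decay is not exponential, Lemmas 2.1 and 3.4 then identify $p$ by
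$$\sum_i\delta_t(F;e_i)\asymp t^p .\tag{4.1}$$

### 4.1. Zeros

*Proof of (1) and (2).* Put $r_n=I-P_nF$. If $F(X)y=0$ with $y\ne0$, then $r_n(X)y=y$, so (2.1) gives
$$1\le\sum_s\|r_n^{(s)}\|\,\|X\|_{row}^s .\tag{4.2}$$
If $\|X\|_{row}<1$, this forces $c_\infty>0$.

Suppose $\|X\|_{row}=1$. For $|w|=n+1$ the rows of $L_w^*r_n$ lie in $V$, so $\|r_n^{(n+1+s)}\|\lesssim\theta^{s/2}\|r_n\|$. Then (4.2) gives $1\le(\sqrt{n+1}+C)\|r_n\|$, that is,
$$c_n\gtrsim1/n .\tag{4.3}$$

Next we show that if $c_\infty>0$, then $F$ has a zero of size at most $\dim V$ in the row ball. The argument follows the identification of rational functions with kernel vectors in [JMS]. Let $\Pi$ be the projection onto $[F]^\perp$, and let $\mathcal M=\Pi V$. We have
$$[F]=\mathbb C^{1\times k}F+\bigoplus_jx_j[F].$$
So for $g\in V$ we can write $\Pi g=g-uF-\sum x_jh_j$ with $h_j\in[F]$. The vector $L_j^*\Pi g=S_j(g,u)-h_j$ lies in $[F]^\perp$, and hence equals $\Pi S_j(g,u)$. Thus $\mathcal M$ is $L^*$-invariant.

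Put $T_j=(L_j^*|_{\mathcal M})^*$. Then $\rho(T)<1$, so $T$ is similar to a point of the row ball. The projection of $f=(f_1,\dots,f_m)$ onto $\mathcal M$ is $\sum_if_i(T)y_i$, where $y_i=\Pi e_i$. The rows of $F$ project to $0$, so $F(T)y=0$. Finally, $\|y\|^2=c_\infty>0$.

Suppose now that $F$ has no zero in the closed ball. By compactness, for $r>1$ close to $1$, the matrix $F(rx)$ has no zero of size at most $\dim V$ in the row ball. Apply the preceding argument to $F(rx)$, whose space $V$ has the same dimension. It gives $\delta_t(F;e_i)=0$ for $1+t=r^2$. By Lemmas 2.1 and 2.3, $c_n$ decays exponentially. Together with (4.3) and Theorem 1.1, this proves (1) and the first assertion of (2).

For the rest of (2), fix $X$ in the row ball. Each matrix entry of $f(X)$, as a functional of $f\in\mathcal H$, has the form $\langle f,h\rangle$ with $h$ rational. Enlarge $V$ to contain $h$ and its backward shifts. Since $e_ir_n$ is the projection of $e_i$ onto the orthogonal complement of $\{qF:\deg q\le n\}$,
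$$\langle e_ir_n,h\rangle=E_{n+1}(e_i,h).$$
By (2.2) and (4.1), $p(g)\ge p$ for every $g\in V\setminus K$. So $n^pE_{n+1}(g)$ converges for every $g\in V$. By polarization, $n^pr_n(X)$ converges. Lastly, $\operatorname{tr}r_n(0)=\langle r_n,I\rangle=c_n$. ∎

### 4.2. Atomic factors

We use the following result [HKV, Lemma 4.2]. If $\Phi$ is an atom with $\Phi(0)=I$, then
$$\Phi\oplus I=U\big((I-\textstyle\sum_jC_jx_j)\oplus I\big)U'\tag{4.4}$$
for an irreducible tuple $C$ and polynomial matrices $U,U'$ with polynomial inverses.

*Proof of (3).* Multiplying on the left by $F(0)^{-1}$, we may assume $F(0)=I$. Then $H(g,u)=|g(0)-u|^2$. The only feedback on $V$ is $\Gamma g=(g,g(0))$, and by Section 3.3 it has $\rho(A)\le1$. Take a composition series of $V$ for the tuple $A$. Consider one step $V'\subset V''$, with induced tuple $B$.

If $\rho(B)=1$, then Lemma 3.5 applies, by (S2).

If $\rho(B)<1$, we claim that $m_t(V'')\lesssim m_t(V')$. For a unit vector $h\in V$, let $\xi_h$ be the minimizer for $R(\Omega_t)(h)$. Since $H(\xi_h)\le\Omega_t(h)\to0$, we have $\xi_h=\Gamma h+o(1)$, uniformly in $h$. Also $M_t(\xi_h)=0$, so $M_t(\Gamma g,\xi_h)=0$ for every $g$. For unit $g\in V''\ominus V'$ this reads
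$$\Omega_t(g,h)-\sum_j\Omega_t(B_jg,A_jh)=O(m_t(V'))+o(m_t(V'')).$$
Since $\rho(B)\rho(A)<1$, the claim follows from (S4).

Thus $p\ge2^{1-\ell'}$, where $\ell'$ counts the composition factors of $A$ with outer spectral radius $1$. It remains to show that $\ell'\le\ell$.

For a matrix $\Phi$ of rational formal series, let $\mathcal S(\Phi)$ be the span of its rows and all their backward shifts, with the action of $L^*$. We have $L_j^*(gF^{-1})=(A_jg)F^{-1}$. The constants generate $V$ under $A$, because $L_j^*(uF)=-A_ju$ and $L_j^*g=A_jg+L_j^*(g(0)F)$. Hence $(V,A)$ is isomorphic to $\mathcal S(F^{-1})$.

The product rule $L_j^*(f\Psi)=(L_j^*f)\Psi+f(0)L_j^*\Psi$ shows that
$$\mathcal S(\Phi\Psi)\subset\mathcal S(\Phi)\Psi+\mathcal S(\Psi).$$
It also shows that the right side, modulo $\mathcal S(\Psi)$, is a quotient of $\mathcal S(\Phi)$. So the composition factors for a product occur, with multiplicity, among those for its factors. Polynomial matrices contribute only zero tuples.

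By (4.4), the inverse of an atom contributes at most one nonzero factor, namely $v\mapsto vC_j$. If $\rho(C)=1$, then by (S2) we may assume $\sum C_jC_j^*=I$. The matrix $I-\sum C_j\otimes\overline{C_j}$ is then singular, so the atom has the zero $\overline C$ in the closed row ball. Hence $\ell'\le\ell$. ∎

*Proof of (4).* Let $f_i=(1-x_{i+1})\cdots(1-x_\ell)$, so that $f_0=F$ and $f_\ell=1$. Since $f_i=1-\sum_{j>i}x_jf_j$, the polynomials $f_1,\dots,f_\ell$ form a basis of $V_F$. The polynomial $F$ has no zero in the row ball, so $Q_n\to0$.

Put $s_i=s_i(n)=\sum_{j=1}^iQ_n(f_j)$, with $s_0=0$. By (2.4),
$$Q_{n+1}(f_i)=\min_u\big\{|1-u|^2(1+s_\ell-s_i)+|u|^2s_i\big\}=s_i-\frac{s_i^2}{1+s_\ell}.$$
For $i=1$ this gives $1/s_1(n+1)-1/s_1(n)\to1$, so $s_1\sim1/n$.

Suppose $i>1$ and $s_{i-1}\sim n^{-2^{2-i}}$. Then $\sum_ns_{i-1}$ diverges. On the other hand,
$$Q_n(f_i)-Q_{n+1}(f_i)=\frac{s_i^2}{1+s_\ell}-s_{i-1}$$
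is summable in $n$. So the partial sums of $s_i^2$ and of $s_{i-1}$ are asymptotically equal. By Theorem 1.1, $s_i$ is asymptotic to a constant times a power of $n$. Comparing the partial sums gives $s_i\sim n^{-2^{1-i}}$.

Finally, $c_{n-1}=Q_n(f_\ell)=s_\ell-s_{\ell-1}\sim n^{-2^{1-\ell}}$. ∎

### 4.3. Every rational exponent occurs

We build the examples by repeating a construction that reduces $\delta_t$ to a one-variable problem.

**Lemma 4.1.** *Let $b\ne0$ and $h$ be scalar free polynomials, and put $\sigma_t=\delta_t(b;h)$. Let $\phi,\psi,\alpha,\beta$ be polynomials in one variable, with $\phi(0)=1$. There are scalar free polynomials $b',h'$, in two additional variables, and numbers $t'\asymp t$, such that*
$$\delta_t(b';h')\asymp J_t(\alpha,\beta),\qquad J_t(1,0)\lesssim\delta_t(b';1)\lesssim J_t(1,0)+\delta_t(b;1).$$
*Here*
$$J_t(\alpha,\beta)=\inf_q\big\{\|\alpha-q\phi\|_{t'}^2+\sigma_t\|\beta-q\psi\|_{t'}^2\big\},$$
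*and $q$ runs over polynomials in one variable.*

*Proof.* Let $y,z$ be the new variables and put $\zeta=yb/\|b\|$. We write $\phi$ for $\phi(\zeta)$, and likewise for $\psi,\alpha,\beta$. For small $\epsilon>0$, the polynomials $g=1-\epsilon\psi zh$ and $1-\epsilon h\psi z$ are invertible in $\mathcal A$. Put $v=\epsilon z(1-\epsilon h\psi z)^{-1}$. Then
$$g^{-1}=1+\psi vh,\qquad vhg=\epsilon zh .$$
Define
$$b'=bg\phi,\qquad h'=\alpha-(\alpha g+\epsilon\beta zh)\phi,\qquad \Phi=\begin{pmatrix}\phi&\psi vh\\0&b\end{pmatrix}.$$

Since $\phi(0)=1$, we have $1=\phi+cb$ for a polynomial $c$. In $\Phi$, add the first column to the second, and add $c$ times the second row to the first. The upper right entry becomes $g^{-1}$. Now subtract from the first column the second column multiplied on the right by $g\phi$. The result is
$$\begin{pmatrix}0&g^{-1}\\-b'&b\end{pmatrix},$$
which invertible row operations reduce to $b'\oplus1$. The column operations send the row $(\alpha,\beta vh)$ to a row with first entry $h'$. By (2.2),
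$$\delta_t(b';h')\asymp\delta_t\big(\Phi;(\alpha,\beta vh)\big),\qquad \delta_t(b';1)\asymp\delta_t(\Phi;e_1)+\delta_t(\Phi;e_2).$$
Clearly $\delta_t(\Phi;e_2)\le\delta_t(b;1)$. So it suffices to show, for arbitrary $\alpha,\beta$, that
$$\inf_{q_1,q_2}\big\{\|\alpha-q_1\phi\|_t^2+\|(\beta-q_1\psi)vh-q_2b\|_t^2\big\}\asymp J_t(\alpha,\beta).\tag{4.5}$$

Let $\mathcal F'$ be the weighted Fock space in the old variables. The whole weighted space is the orthogonal sum of the spaces $w\mathcal F'$, where the monomial $w$ is $1$ or ends in $y$ or $z$. Right multiplication by $b$ preserves each summand. Every monomial of $(\beta-q_1\psi)v$ ends in $z$. So the infimum over $q_2$ of the second term in (4.5) is
$$\sigma_t\|(\beta-q_1\psi)v\|_t^2\asymp\sigma_t\|\beta-q_1\psi\|_t^2 .$$

The same decomposition shows that right multiplication by $\zeta$ is $\|\zeta\|_t$ times an isometry whose range is orthogonal to $1$. The closed span of the powers of $\zeta$ therefore reduces this operator. Projecting onto that span, we may take $q_1=q(\zeta)$. Finally, $\|q(\zeta)\|_t=\|q\|_{t'}$ with $1+t'=\|\zeta\|_t^2$. Since $\|\zeta\|=1$ and $\zeta(0)=0$, we have $t'\asymp t$. This proves (4.5). ∎

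We need some elementary estimates in one variable $\zeta$. For $t\le s\le1$ let $\eta_s=s/(1+s-\zeta)$. Then
$$\eta_s(1)=1,\qquad\|\eta_s\|_t^2\le s,\qquad(1-\zeta)\eta_s=s(1-\eta_s),$$
and $|\eta_s|\le2$ on the disk $|\zeta|^2\le1+t$. So for fixed integers $0\le i<j$,
$$\|(1-\zeta)^i\eta_s^j\|_t^2\lesssim s^{2i+1},\qquad \|1-s^{-j}\eta_s^j(1-\zeta)^j\|_t^2\lesssim s.\tag{4.6}$$
In the other direction, Cauchy–Schwarz gives
$$\Big|\frac{d^iq}{d\zeta^i}(1)\Big|^2\lesssim t^{-2i-1}\|q\|_t^2,\qquad |q(1-s)|^2\le s^{-1}\|q\|_t^2 .\tag{4.7}$$
By density, the rational functions in (4.6) may be used as test functions.

*Proof of (5).* The exponent $1$ occurs for $1-x_1$. Let $1\le\mu<\nu$ be integers. We realize $\mu/\nu$ in three steps.

*Step 1.* Let $b_0=(1-x_1)^\mu$ and $h_0=(1-x_1)^{\mu-1}$. By (4.6) with $s=t$, and (4.7),
$$\delta_t(b_0;h_0)=\inf_{\omega(1)=1}\|(1-\zeta)^{\mu-1}\omega\|_t^2\asymp t^{2\mu-1},\qquad \delta_t(b_0;1)\lesssim t .$$

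*Step 2.* Apply Lemma 4.1 to $b_0,h_0$ with
$$\phi=(1-\zeta)^{\mu+1},\qquad\psi=1-\zeta,\qquad\alpha=(1-\zeta)^\mu,\qquad\beta=1.$$
Call the resulting polynomials $b_1,h_1$. Then
$$\delta_t(b_1;h_1)\asymp\inf_{\omega(1)=1}\big\{\|(1-\zeta)^\mu\omega\|_{t'}^2+t^{2\mu-1}\|\omega\|_{t'}^2\big\}\asymp t^{2\mu}.$$
The lower bound comes from (4.7), and the upper bound from $\omega=\eta_{t'}^{\mu+1}$. Taking $q=(\eta_s/s)^{\mu+1}$ with $s=t^{1-1/(2\mu)}$ gives
$$J_t(1,0)\lesssim s+t^{2\mu-1}s^{1-2\mu}\lesssim s.$$
Hence $\delta_t(b_1;1)\lesssim t^{1-1/(2\mu)}$.

*Step 3.* Apply Lemma 4.1 to $b_1,h_1$ with $\phi=(1-\zeta)^\nu$ and $\psi=1$, and call the first resulting polynomial $b_2$. Put $s=t^{\mu/\nu}$, so that $\sigma_t\asymp s^{2\nu}$. The choice $q=(\eta_s/s)^\nu$ gives $J_t(1,0)\lesssim s$. For any $q$, evaluating $1=(1-q\phi)+q\phi$ at $1-s$ gives
$$1\le s^{-1/2}\big(\|1-q\phi\|_{t'}+s^\nu\|q\|_{t'}\big).$$
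So $J_t(1,0)\asymp s$. Since $\mu/\nu\le\mu/(\mu+1)\le1-1/(2\mu)$, we conclude that
$$\delta_t(b_2;1)\asymp t^{\mu/\nu}.$$

The polynomial $b_2$ has five variables. Replace them by five distinct words of length three in two letters, and call the result $f$. The closed span of the products of these five words reduces right multiplication by $f$. Hence
$$\delta_t(f;1)=\delta_{(1+t)^3-1}(b_2;1)\asymp t^{\mu/\nu}.$$
Since $c_\infty\le\delta_t(f;1)$, we have $c_\infty=0$, so $f$ has no zero in the row ball. Since $\delta_t(f;1)>0$, we have $1\notin K$, and (4.1) gives $p=\mu/\nu$. ∎

### 4.4. Remarks and Questions

The proof determines $p$ through the equation $\Omega_t=(1+t)R(\Omega_t)$, and $\kappa$ through the equation $T_\tau(Y)=Y$. It does not give a closed formula for either number in terms of a factorization of $F$.

We have not tried to optimize $\varepsilon$. In general (1.1) cannot be continued to an expansion in pure powers of $n$. For $F=1-x_1^2$ one has $c_n=1/(\lfloor n/2\rfloor+2)$, and the second term depends on the parity of $n$.

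Finally, our argument relies on the finite dimension of $V$. Does (1.1) remain true when the entries of $F$ and $G$ are only assumed to lie in $\mathcal A$?
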